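\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title{Perfect state transfer in strongly regular graphs\\ with a general edge perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We add a weight $\beta$ between two vertices of a primitive strongly regular graph with eigenvalues $k,\theta,\tau$, and a loop of weight $\gamma$ at each of them. Godsil, Guo, Kempton, Lippner and M\"unch obtained perfect state transfer with $\beta=-\gamma$ when $k\equiv\theta\equiv\tau\pmod 4$, and asked whether other weights give other graphs. We classify the graphs and pairs of vertices for which some integer weights give perfect state transfer. There are infinitely many new pairs and exactly one new graph, the line graph of $K_9$. In particular, adding or deleting an edge never gives perfect state transfer between its ends. For arbitrary real weights we give necessary congruence conditions, which include $k\equiv\theta\equiv\tau\pmod 4$ when the vertices are not adjacent. For rational weights we give an exact criterion in terms of an elliptic curve. Except in the line graph of $K_9$, the set of rational weights giving perfect state transfer is either empty or dense in the plane.
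\end{abstract}

\section{Introduction and preliminary definitions}

A weighted graph with adjacency matrix $A$ determines a continuous-time quantum walk $U(t)=\exp(itA)$. Since the work of Bose \cite{Bose}, such walks have been used to model the passage of a quantum state through a network of qubits.

\begin{definition}
There is \emph{perfect state transfer} (pst) between distinct vertices $u$ and $v$ at time $t>0$ if $|U(t)_{u,v}|=1$.
\end{definition}

Few unweighted graphs have pst \cite{Godsil}, so one tries to create it by changing a small number of weights. This has been done for joins \cite{Angeles} and for twin vertices \cite{KLY,Pal}. For recent work on the approximate version of the problem, see \cite{Ballif}.

Throughout, $X$ is a strongly regular graph with parameters $(n,k,a,c)$ and eigenvalues $k>\theta>\tau$. We assume that $X$ is \emph{primitive}, meaning that $X$ and its complement are connected. No such graph has pst \cite{CGGV}. Fix distinct vertices $u,v$, and put $\epsilon=1$ if they are adjacent and $\epsilon=0$ if not. For real $\beta,\gamma$, let $X^{\beta,\gamma}$ be the weighted graph with adjacency matrix
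\[
A(X)+\beta(e_ue_v^T+e_ve_u^T)+\gamma(e_ue_u^T+e_ve_v^T).
\]
We say that the weights $(\beta,\gamma)$ \emph{give pst} if $X^{\beta,\gamma}$ has pst between $u$ and $v$. We write $\nu$ for the $2$-adic valuation.

\begin{definition}
The pair $u,v$ has
\begin{itemize}
\item \emph{type I} if, for some $e\ge0$, the numbers $(k+\epsilon)/2^e$, $(\theta+\epsilon)/2^e$, $(\tau+\epsilon)/2^e$ are odd integers that are congruent modulo $4$;
\item \emph{type II} if $u\not\sim v$ and $(k,a,c)\equiv(6,2,2)\pmod 8$;
\item \emph{type III} if $u\sim v$, $c$ is even, $\theta\equiv\tau\equiv3\pmod 4$, and $\nu(k-a-1)-2\nu(c)$ is a positive multiple of $3$;
\item \emph{type IV} if $u\sim v$, $(c,k-a-1)\equiv(0,2)\pmod 4$, and $k\equiv3(a-c)+5\pmod 8$.
\end{itemize}
\end{definition}

These types are mutually exclusive, and a pair may have none of them.

The graphs $X^{\beta,\gamma}$ were studied by Godsil, Guo, Kempton, Lippner and M\"unch \cite{GGKLM}. They showed that some rational weights on the line $\beta=-\gamma$ give pst exactly when the pair has type I, and that such weights are then dense in that line. Their main theorem follows: if $k\equiv\theta\equiv\tau\pmod 4$, then some perturbation of $X$ has pst. They asked whether weights off this line give pst in other strongly regular graphs, and whether $(\beta,\gamma)=(\pm1,0)$ ever does. We know of no later progress on these questions, and we answer both. Let $T(9)$ denote the line graph of $K_9$, which has parameters $(36,14,7,4)$ and eigenvalues $14,5,-2$.

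\begin{theorem}\label{main:int}
Some integer weights $(\beta,\gamma)$ give pst if and only if one of the following holds:
\begin{enumerate}[(a)]
\item the pair $u,v$ has type I;
\item the pair $u,v$ has type II and $k=3c$;
\item $X=T(9)$ and $u\sim v$.
\end{enumerate}
Hence a primitive strongly regular graph has a pair of vertices for which some integer weights give pst if and only if $k\equiv\theta\equiv\tau\pmod 4$ or the graph is $T(9)$. The weights $(\pm1,0)$ never give pst.
\end{theorem}

Case (b) occurs in infinitely many polar graphs. In case (c) no loops are needed: it is enough to change the weight of one edge to $-4$. The next result places no restriction on the weights.

\begin{theorem}\label{main:real}
If some real weights $(\beta,\gamma)$ give pst, then the pair $u,v$ has type I, II, III or IV. In particular, $c$ is even, $X$ is not a conference graph, and if $u\not\sim v$ then $k\equiv\theta\equiv\tau\pmod4$.
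\end{theorem}

Finally, we extend the density statement of \cite{GGKLM} from a line to the plane.

\begin{theorem}\label{main:rat}
If the pair $u,v$ has type I, then the rational weights that give pst are dense in $\R^2$. More generally, if $X\ne T(9)$, then for any pair $u,v$ exactly one of the following holds:
\begin{enumerate}[(a)]
\item the rational weights that give pst are dense in $\R^2$;
\item no rational weights give pst, and all real weights that give pst lie on one algebraic curve.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:criterion} says which alternative holds. For types II and III its criterion involves the rational points of an elliptic curve, so it is less explicit than Theorem \ref{main:int}. We do not classify the irrational weights in alternative (b).

In Section \ref{sec:eig} we reduce pst to a condition on the roots of a cubic and a quadratic. Sections \ref{sec:real}, \ref{sec:int} and \ref{sec:rat} prove Theorems \ref{main:real}, \ref{main:int} and \ref{main:rat}, respectively. Section \ref{sec:ex} gives examples, and Section \ref{sec:open} describes what remains open.

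\section{Eigenvalues of the perturbed graph}\label{sec:eig}

The following facts can be found in \cite[Chapter 1]{BVM}. We have $0<c<k$, $\theta>0$ and $-k<\tau<-1$. Let $f,g$ be the multiplicities of $\theta,\tau$, and put
\[
d_1=\theta-\tau,\qquad d_2=k-\tau,\qquad d_3=k-\theta .
\]
Then $f+g=n-1$ and
\begin{equation}\label{eq:srg}
\begin{gathered}
\theta+\tau=a-c,\qquad \theta\tau=c-k,\qquad cn=d_2d_3,\\
k+f\theta+g\tau=0,\qquad fg\,d_1^2=nk(n-k-1).
\end{gathered}
\end{equation}
Either $\theta,\tau$ are integers, or $X$ is a conference graph, in which case $k=2c$ and $a=c-1$. The absolute bound says that $n\le f(f+3)/2$ and $n\le g(g+3)/2$.

To treat adjacent and non-adjacent pairs together, put
\[
K=k+\epsilon,\quad r=\theta+\epsilon,\quad s=\tau+\epsilon,\quad m=r+s,\quad B=-rs,\quad D=K-m .
\]
Then $m,B,D$ are integers and $B>0$. If $\epsilon=0$, then $c=K-B$. If $\epsilon=1$, then $B=k-a-1$ and $c=D-B$. In a conference graph, $m$ is odd and $B=c$. Let $\sigma=\gamma+\beta$ and $\rho=\gamma-\beta$, and define
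\begin{align*}
p(z)&=(z-D)(z+r)(z+s),& q(z)&=(z+2\epsilon)(z-D)+2c,\\
P_+(z)&=p(z)-\sigma q(z),& P_-(z)&=(z+r)(z+s)-\rho z .
\end{align*}
Up to a shift of the variable and the sign of $\rho$, the polynomials $P_\pm$ are those of \cite[Section 4]{GGKLM}. We include a short derivation.

\begin{lemma}\label{lem:pst}
For all real weights, $P_+$ has real roots $\mu_1<\mu_2<\mu_3$, which are separated by the roots of $q$, and $P_-$ has real roots $\lambda_1<\lambda_2$. The numbers $w_j=q(\mu_j)/P_+'(\mu_j)$ are positive and sum to $1$. For $\delta>0$, the weights give pst at time $\pi/\delta$ if and only if every difference $\mu_j-\lambda_i$ is an odd multiple of $\delta$.
\end{lemma}

\begin{proof}
The matrix $A_0=A(X)+(\epsilon-m)I$ satisfies $(A_0+rI)(A_0+sI)=cJ$ and $A_0J=DJ$, where $J$ is the all-ones matrix. Hence
\[
(z+r)(z+s)(zI-A_0)^{-1}=(z+\epsilon)I+A(X)+\frac{c}{z-D}J .
\]
In the basis $\mathbf x_\pm=(e_u\pm e_v)/\sqrt2$, the $\{u,v\}$ block of $(zI-A_0)^{-1}$ is therefore diagonal, with entries $q/p$ and $z/((z+r)(z+s))$. The perturbation is $\sigma\mathbf x_+\mathbf x_+^T+\rho\,\mathbf x_-\mathbf x_-^T$. By the Schur complement formula it subtracts $\operatorname{diag}(\sigma,\rho)$ from the inverse of this block. So the perturbed block is $\operatorname{diag}(q/P_+,\,z/P_-)$.

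The values of $q$ at $D,-s,-r$ are
\[
\begin{array}{llll}
2c,&k(\tau+1)+c,&k(\theta+1)+c&\quad\text{if }\epsilon=0,\\
2c,&(k+\theta)(\tau+1),&(k+\tau)(\theta+1)&\quad\text{if }\epsilon=1.
\end{array}
\]
None of these is zero; for the first row, note that $c/k$ is not an algebraic integer. Since also $B\neq0$, both $q/P_+$ and $z/P_-$ are in lowest terms. They are diagonal entries of the resolvent of a symmetric matrix, so
\[
\frac q{P_+}=\sum_j\frac{w_j}{z-\mu_j},\qquad \frac z{P_-}=\sum_j\frac{w'_j}{z-\lambda_j},
\]
where in each sum the poles are real and distinct, and the residues are positive with sum $1$. This proves the first two assertions. Finally,
\[
|U(t)_{u,v}|=\frac12\Bigl|\sum_jw_j\exp(it\mu_j)-\sum_jw'_j\exp(it\lambda_j)\Bigr|,
\]
and the last assertion is the case of equality in the triangle inequality.
\end{proof}

When there is pst, the $\mu_j$ differ from each other by even multiples of $\delta$, and so do the $\lambda_i$. If all five roots are rational, there is pst at some time if and only if the six differences $\mu_j-\lambda_i$ have the same finite $2$-adic valuation.

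Let $E_1,E_2,E_3$ be the elementary symmetric functions of the $\mu_j$, and let $F_1,F_2,F_3$ be those of the numbers $y_j=\mu_j-D$. With $\omega=2\epsilon$ and $C=2c$, comparing coefficients gives
\begin{align}
E_1&=\sigma+D-m,& E_2&=(D-\omega)\sigma-B-Dm,& E_3&=(C-\omega D)\sigma-BD,\label{eq:E}\\
F_1&=\sigma-d_2-d_3,& F_2&=d_2d_3-(D+\omega)\sigma,& F_3&=C\sigma.\label{eq:F}
\end{align}
Here $d_2+d_3=2D+m$, and $E_3=-B(D+2\sigma)$ if $\epsilon=1$. We also have
\begin{equation}\label{eq:lambda}
\lambda_1+\lambda_2=\rho-m,\qquad \lambda_1\lambda_2=-B .
\end{equation}

\section{Real weights}\label{sec:real}

As in Monsky's theorem on dissections of a square \cite{Monsky}, we fix an extension of $\nu$ to a real-valued valuation on $\R$. A number is \emph{integral} if its valuation is at least $0$, and a \emph{unit} if its valuation is $0$. We write $x\equiv y$, with no modulus, if $\nu(x-y)>0$. The residue field has characteristic $2$. Valuations need not be integers, and the next lemma is our means of controlling them.

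\begin{lemma}\label{lem:val}
Let $t_1,t_2,t_3$ be real numbers with elementary symmetric functions $S_1,S_2,S_3$. Put $h=\min_j\nu(t_j)$, and suppose that $\nu(t_i-t_j)>h$ for all $i,j$.
\begin{enumerate}[(a)]
\item We have $\nu(t_j)=h$ and $\nu(S_j)=jh$ for all $j$.
\item If $S_2-bS_1\in\Q$ for some $b\in\Q$, then $2h\in\Z$. If also $b$ is a unit and $h>0$, then $h\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $t_j/t_1\equiv1$ and each $S_j$ has an odd number of terms. For (b), suppose $h\notin\Z$. Then the valuations $2h$ and $h+\nu(b)$ of the two terms differ, so the smaller of them is an integer. It must be $2h$, and this is impossible if $\nu(b)=0<h$.
\end{proof}

By \eqref{eq:E} and \eqref{eq:F}, the hypothesis of (b) holds for the $\mu_j$ with $b=D-\omega$, and for the $y_j$ with $b=-D-\omega$.

\begin{theorem}\label{thm:local}
Suppose that real weights give pst at time $\pi/\delta$. Then the five roots are integral, and the pair has type I, II, III or IV. Unless it has type IV, $\nu(\sigma)>0$. Moreover, for all $i$ and $j$:
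\begin{enumerate}[(a)]
\item in type II, $\nu(\mu_j)\ge2$ and $\nu(\delta)=\nu(D)=1$;
\item in type III, $\nu(\lambda_i)>\nu(\mu_j)=\nu(\delta)=\nu(Bc)/3>\nu(D)=\nu(c)$;
\item in type IV, $\nu(\mu_j)\ge1=\nu(D)$ and $\nu(\lambda_i)=\nu(\delta)=1/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $e=\min(\nu(K),\nu(r),\nu(s))$ if $\theta,\tau$ are integers, and let $e=0$ otherwise. \emph{In this proof only}, we divide $K,r,s,m,D,d_j,\omega,\sigma,\rho,\delta,\mu_j,y_j,\lambda_i$ by $2^e$ and divide $B,C$ by $4^e$, keeping the same letters. We do not rescale $n,k,a,c,\theta,\tau$. Equations \eqref{eq:E}--\eqref{eq:lambda} are homogeneous, so they remain true. The numbers $K,m,D,B$ are still integers, $\omega=2^{1-e}\epsilon$, and
\begin{equation}\label{eq:scaled}
C=\begin{cases}2^{1-e}K-2B&(\epsilon=0),\\ 2^{1-e}D-2B&(\epsilon=1),\end{cases}
\qquad Cn=2d_2d_3,\qquad K+fr+gs=2^{-e}\epsilon n .
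\end{equation}

Since $\lambda_1\lambda_2=-B$, some $\lambda_i$ is integral. Suppose that $h=\nu(\delta)<0$. Then every $\mu_j$ has valuation $h$, so $\nu(E_j)=jh$ by Lemma \ref{lem:val}, and $\nu(\sigma)=h$. But \eqref{eq:E} gives $\nu(E_2)\ge h$ if $\epsilon=0$, and $\nu(E_3)\ge h$ if $\epsilon=1$, a contradiction. So $\delta$, the five roots and $\sigma$ are integral. The $\mu_j$ are then congruent modulo $2$, and Lemma \ref{lem:val} applies to them, or to the $y_j$, whenever one of these numbers has valuation less than $1$. Let $\xi$ be the common residue of the $\mu_j$, so that $E_j\equiv\xi^j$.

If $e=0$, then $(z-\xi)^3\equiv P_+\equiv(z-D)(z^2+(m-\sigma)z-B)$, and so $\xi\equiv D\equiv B$. This leads to the first two cases.

\medskip\noindent\emph{Case 1: $e=0$ and $B,D$ are even.}
Here $m$ is odd, since otherwise $K,r,s$ would be even integers. So $\sigma$ is a unit. If $\epsilon=0$, then $c$ is odd and $\nu(E_3)=1$. This forces $\nu(\mu_j)=1/3$, contrary to Lemma \ref{lem:val}(b). Hence $\epsilon=1$ and $\nu(E_3)\ge2$, and the same lemma gives $\nu(\mu_j)\ge1$ for all $j$. Eliminating $\sigma$, we get
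\[
E_2=(D-2)E_1-T,\qquad E_3=-B(2E_1+2m-D),
\]
where $T=B+2m+D(D-2)$. The first equation gives $4\mid T$, so $\nu(B)=1$. As $\lambda_1,\lambda_2$ are congruent modulo $2$, both have valuation $1/2$, and so does $\delta$. The second equation gives $4\mid 2m-D$. Thus $\nu(D)=1$, and $4$ divides $c=D-B$.

The numbers $\mu_j/2$ have a common residue $\zeta$, and the two equations show that $\zeta^2\equiv T/4$ and $\zeta^3\equiv\zeta+(2m-D)/4$. Hence $\zeta\in\{0,1\}$ and $8\mid2m-D$. Since $2m-D=3(a-c)+5-k$, the pair has type IV and (c) holds.

\medskip\noindent\emph{Case 2: $e=0$ and $B,D$ are odd.}
Here $\mu_j\equiv\lambda_i\equiv1$, so $\nu(\delta)>0$. By Lemma \ref{lem:val}(b), $\nu(y_j)\ge1$ for all $j$. If $m$ were odd, then $X$ would be a conference graph, with $c=B$ odd and $\sigma$ a unit, and we would have $\nu(F_3)=1$. So $m$ is even, $K,r,s$ are odd, and $c,d_2,d_3$ are even. From $F_2$ we get $\nu(\sigma)\ge2$, and hence $\nu(F_3)\ge4$. The $y_j/2$ have a common residue, which must be $0$. From $F_1$ we now get $4\mid d_2+d_3$. It follows that $r\equiv s\pmod4$ and $4\mid B+D^2$.

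Put $t_i=\lambda_i-D$, so that $-B-D^2=t_1t_2+D(t_1+t_2)$. If $\nu(\delta)<1$, then $\nu(t_i)=\nu(\delta)$ and $\nu(t_1+t_2)\ge1+\nu(\delta)$, so the right side has valuation $2\nu(\delta)<2$. Therefore $\nu(\delta)\ge1$, and the $y_j$ are congruent modulo $4$. As $\nu(F_1)\ge2$, we get $\nu(y_j)\ge2$ for all $j$. If $d_2\equiv d_3\equiv2\pmod4$, then $F_2$ gives $\nu(\sigma)=2$, while $cn=d_2d_3$ gives $\nu(c)\le2$. This contradicts $\nu(F_3)\ge6$. So $4$ divides $d_2$ and $d_3$, and the pair has type I.

\medskip
In the remaining cases $e\ge1$, so the original $\sigma$ has positive valuation.

\medskip\noindent\emph{Case 3: $e\ge1$, $K,r,s$ are odd and $\xi=1$.}
Here $\nu(C)=1-e\le0$ and $\nu(D+\omega)\ge1-e$. So $\sigma$ and $(D+\omega)\sigma$ both have valuation at least $\nu(F_3)$. Let $h=\min_j\nu(y_j)>0$. If $h<1$, then $h=\nu(F_1)\ge\min(3h,1)$, which is false. So $h\ge1$ and $\nu(F_3)\ge3$. Since $\lambda_i\equiv1$, we have $\nu(\delta)>0$, and the $y_j/2$ have a common residue $\zeta$. By \eqref{eq:F},
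\[
\zeta\equiv d_2/2+d_3/2,\qquad \zeta^2\equiv(d_2/2)(d_3/2).
\]
Two integers whose sum and product have the same parity are both even. Hence the pair has type I.

\medskip\noindent\emph{Case 4: $e\ge1$ and $\epsilon=0$.}
From \eqref{eq:E},
\[
\sigma\equiv\xi+K,\qquad \xi^2+D\xi+D+B\equiv0,\qquad C\sigma\equiv\xi^3+BD .
\]
Suppose that $m$ is odd, so that $B$ is even. If $D$ is even, then $\xi=0$, $K$ is odd and $\sigma$ is a unit, so $C\equiv0$. This contradicts $\nu(C)=1-e$. If $D$ is odd, then $\xi^2+\xi+1=0$ and $C\xi\equiv1$. Since $C$ is rational, this gives $\xi=1$, again a contradiction.

So $m$ is even, and $r,s$ are odd because $K=-fr-gs$. If $K$ is even, then $\xi=1$ and $\sigma,C$ are units. Then $n$ is even by \eqref{eq:scaled}, so $f+g$ is odd and $K$ is odd after all. Thus $K$ is odd and $\xi\in\{0,1\}$. By Case 3 we may assume $\xi=0$. Then $\sigma,C,\delta$ are units, so $e=1$. Lemma \ref{lem:val}(b) gives $\nu(\mu_j)\ge1$.

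By \eqref{eq:scaled}, $8\mid n$. If $r\equiv s\pmod4$, then $K=-fr-gs\equiv r\pmod 4$, and the pair has type I. Otherwise $m\equiv0$ and $B\equiv1\pmod4$. Working modulo $4$, the equation for $E_2$ gives $\sigma\equiv D\equiv K$, and then the equation for $E_3$ gives $K(K-3)\equiv0$. So modulo $8$ we have $k=2K\equiv6$, $k-c=4B\equiv4$ and $a-c=2m\equiv0$. The pair has type II, and (a) holds after undoing the scaling.

\medskip\noindent\emph{Case 5: $e\ge1$ and $\epsilon=1$.}
If $e\ge2$, then $\nu(D-\omega)<0$, so the equation for $E_2$ gives $\sigma\equiv0$, and $\xi\equiv K$. If $e=1$, then $\omega=1$.

Suppose that $B$ is odd. If $D$ is even, then $d_2,d_3$ are odd, and the last two equations of \eqref{eq:scaled} give $\nu(C)=1-\nu(n)\le1-e$, contrary to the first. So $K,r,s,D$ are odd. Then $\xi=1$, as we see from $E_2\equiv1$ when $e=1$. This is Case 3.

Suppose that $B$ is even. Then $\xi^3\equiv BD\equiv0$. If $e=1$, then $\sigma\equiv D+m$ and
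\[
0\equiv E_2\equiv(D+1)(D+m)+Dm\equiv m,
\]
so $r,s$ are even and $D$ is odd. If $e\ge2$, then $K$ is even, so $m$ and $D$ are odd. In both cases $\theta\equiv\tau\equiv3\pmod4$, $\nu(c)=e$ and $\nu(E_3)=\nu(B)$. Let $h=\min_j\nu(\mu_j)>0$. Since $\nu(\lambda_1\lambda_2)=\nu(E_3)\ge3h$, some $\lambda_i$ has valuation greater than $h$. So $\nu(\delta)=h$, and both $\lambda_i$ have valuation greater than $h$. Lemma \ref{lem:val} now gives $\nu(\mu_j)=h$, $\nu(B)=3h$ and $2h\in\Z$. Thus $h$ is a positive integer and $\nu(k-a-1)=2e+3h$. The pair has type III, and (b) holds after undoing the scaling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:real}]
The first assertion is part of Theorem \ref{thm:local}. In every type, $c=k+\theta\tau$ is even. A conference graph has $\theta+\tau=-1$ and $k-a-1=c$, which excludes all four types. In type II we have $\theta+\tau\equiv0$ and $\theta\tau\equiv4\pmod8$, so $k\equiv\theta\equiv\tau\equiv2\pmod4$.
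\end{proof}

\section{Integer weights}\label{sec:int}

We begin with the constructions. The first lies on the line studied in \cite{GGKLM}.

\begin{lemma}\label{lem:constr}
The following integer weights give pst.
\begin{enumerate}[(a)]
\item In type I, $(\beta,\gamma)=(-m,m)$, at time $\pi/2^{e+1}$.
\item In type II with $k=3c$, $\beta=\gamma=(k-\theta-\tau)/2$, at time $\pi/2$.
\item For an edge of $T(9)$, $(\beta,\gamma)=(-5,0)$, at time $\pi/\sqrt6$.
\end{enumerate}
In (a) and (b), all roots of $P_\pm$ are integers.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:pst}. In (a), $\sigma=0$ and $\rho=2m$. The roots of $P_+$ are $D,-r,-s$, which are congruent to $-K$ modulo $2^{e+2}$. The roots of $P_-$ are $r,s$, which are congruent to $K$.

In (b), $\sigma=D$, $\rho=0$ and $B=2c$, and we find
\[
P_+=z(z-D+r)(z-D+s),\qquad P_-=(z+r)(z+s).
\]
The roots of $P_+$ are divisible by $4$, and those of $P_-$ are congruent to $2$ modulo $4$.

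In (c), $(r,s,D,c)=(6,-1,10,4)$ and $-\sigma=\rho=5$. Hence $P_+=z^3-96z$ and $P_-=z^2-6$, with roots $0,\pm4\sqrt6$ and $\pm\sqrt6$.
\end{proof}

For the converse, suppose that the pair has type II, III or IV. Then $r,s$ are integers, $r\geq2$, and $c,D$ are even. Also $s\le-2$, except in type IV with $\tau=-2$. When $s\le-2$ we have
\begin{equation}\label{eq:m}
|m|\le B/2-2,
\end{equation}
because $(r+2)(|s|-2)$ and $(r-2)(|s|+2)$ are non-negative. In type II it follows that
\begin{equation}\label{eq:D}
D=B+c-m\ge B/2+c+2 .
\end{equation}
In all three types, $q$ is positive at $-2\epsilon$ and $D$, and negative at $2-2\epsilon$ and $D-2$. Since the roots of $q$ separate the $\mu_j$,
\begin{equation}\label{eq:place}
\mu_1<2-2\epsilon,\qquad -2\epsilon<\mu_2<D,\qquad \mu_3>D-2 .
\end{equation}
We write $x=\mu_2$ and $y=D-x$. We will also use the following consequence of \eqref{eq:E}:
\begin{equation}\label{eq:quadric}
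E_2-DE_1+D^2=-B-2\epsilon\sigma .
\end{equation}

\begin{lemma}\label{lem:introots}
Suppose that the pair does not have type I, that the weights give pst, and that all five roots are integers. Then the pair has type II and $k=3c$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:local}, the type is II or III, every $\mu_j$ is divisible by $4$, and $\mu_3\ne D$. Put $\alpha=-\mu_1$ and $t=\mu_3-D$. By \eqref{eq:place}, $\alpha,x\ge0$ and $y,t\ge2$. Equation \eqref{eq:quadric} becomes
\[
\alpha x+(\alpha+y)t=B+2\epsilon\sigma,\qquad\text{where }\sigma=x+t+m-\alpha .
\]
If $\alpha\ge4$, the left side is at least $4x+2y+4t$. This is impossible: the right side is less than $2D=2x+2y$ in type II, by \eqref{eq:D}, and less than $2D+2x+2t$ in type III, where $2m<B<D$. So $\alpha=0$, and the type is II by \eqref{eq:place}.

Now $yt=B$, and $E_3=0$ gives $BD=2c\sigma$. Also $cn=(D+r)(D+s)=D(B+c)-B$. Hence $B=jc$ for an integer $j$, and $j\equiv2\pmod4$. Each of $x,t,m$ is less than $D$, so $jD=2(x+t+m)<6D$. Therefore $j=2$ and $k=B+c=3c$.
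\end{proof}

The first step in the next proof is a version of Godsil's theorem that the eigenvalues involved in pst are at most quadratic \cite{Godsil}.

\begin{lemma}\label{lem:irrational}
Suppose that the pair does not have type I, that rational weights give pst, and that some root of $P_\pm$ is irrational. Then $X=T(9)$, $u\sim v$ and $(\beta,\gamma)=(-5,0)$.
\end{lemma}

\begin{proof}
Choose a Galois automorphism that moves a root. It permutes the $\mu_j$ and the $\lambda_i$, and it preserves the ratios of their differences, which are rational. So it acts on the five roots as a non-trivial real affine map of finite order, that is, as a reflection. Hence
\[
(\mu_1,\mu_2,\mu_3)=(x-\sqrt M,\;x,\;x+\sqrt M),\qquad \lambda_{1},\lambda_2=x\mp\sqrt L,\qquad L=x^2+B,
\]
where $x,M\in\Q$ and $\sqrt L$ is irrational. Then $\sigma=3x-D+m$, so $x$ is a root of $p(z)-(3z-D+m)q(z)$, an integer polynomial with leading coefficient $-2$. By Theorem \ref{thm:local} and \eqref{eq:place}, $x\ge0$ and $y\ge2$ are even integers, and $\nu(y-x)=\nu(D)$. In particular $x\neq y$. Equation \eqref{eq:quadric} and the equation $F_3=2c\sigma$ give
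\begin{gather}
M-L=y(y-x)+2\epsilon\sigma,\qquad\text{where }\sigma=2x-y+m,\label{eq:ML}\\
xy(x-y)+By=2\sigma(c-\epsilon y).\label{eq:star}
\end{gather}
Put
\[
G=|\sqrt M-\sqrt L|=\frac{|M-L|}{\sqrt M+\sqrt L}.
\]
Both $G$ and $\sqrt L$ are odd multiples of $\delta$, and $G$ is an algebraic integer. So $G^2$ is a non-square integer with valuation $2\nu(\delta)$. It follows that $G^2\ge12$ in type II, $G^2\ge48$ in type III, and $G^2\equiv2\pmod4$ in type IV. We compare this with upper bounds for $G$.

\medskip\noindent\emph{Case 1: type II.}
Here $x\ge4$. Suppose $x>y$. Then $L-M=y(x-y)\le x^2/4$, so $M>3x^2/4$ and
\[
y(x-y)>\sqrt{12}\,(1+\sqrt3/2)\,x>6x .
\]
By \eqref{eq:star}, $2c\sigma>6x^2$. But $c+\sigma=3x-B+2m<3x$, so $2c\sigma<9x^2/2$, a contradiction.

Suppose $\ell=y-x>0$. Then $y\ell=M-L>6x$, so $\ell\ne2$, and hence $\ell\ge6$. Using \eqref{eq:star}, then $c<D<2y$, and then \eqref{eq:m}, we get
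\[
x\ell=B+\frac{2c(y-2x-m)}y<B+2c+4\max(0,-m)\le2D-4=4x+2\ell-4 .
\]
This says that $(x-2)(\ell-4)<4$, which is false.

\medskip\noindent\emph{Case 2: $\epsilon=1$ and $\tau=-2$.}
The type is IV, so $4\mid c$ and $\theta=B-1$ is odd. By Seidel's classification \cite{Seidel}, a primitive strongly regular graph with $\tau=-2$ and $4\mid c$ is the line graph of a complete graph, a Chang graph or the Schl\"afli graph. The Chang and Schl\"afli graphs have $\theta=4$. So $X$ is the line graph of $K_{\theta+4}$, and $c=4$, $B=x+y-4$, $m=B-1$, $\sigma=3x-5$. Equation \eqref{eq:star} becomes $\psi(y)=0$, where
\[
\psi(t)=t\bigl(x^2+7x-14-(x-1)t\bigr)-24x+40 .
\]
Suppose $x\ge2$, and recall that $y\equiv x+2\pmod4$. We have $\psi(t)<0$ for $t\ge x+10$. Neither $\psi(2)=2(x^2-7x+8)$ nor $\psi(x+6)=2(x^2-10x-4)$ vanishes at an integer $x$. So $4\le y\le x+2$. Now $\psi(4)=4x(x-3)$ and $\psi(x+2)=6x^2-24x+16$. For $x\ge4$ both are positive, and $\psi$ is concave, so $\psi(y)>0$. For $x=2$ we have $\psi(y)=\psi(4)\ne0$.

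Hence $x=0$ and $(y-4)(y-10)=0$. As $B>0$, we get $y=10$, $\theta=5$, $\sigma=-5$ and $\rho=m=5$. This is the conclusion of the lemma.

\medskip\noindent\emph{Case 3: $\epsilon=1$ and $\tau\le-3$.}
Now \eqref{eq:m} holds, $B<x+y$, and \eqref{eq:star} reads
\begin{equation}\label{eq:star2}
xy(x-y)+By=2\sigma(x-B).
\end{equation}
If $x=0$, this gives $D=2m<B$, which is false.

Suppose $x>y$. Then $\sigma>x-B/2>0$, so $x>B$ by \eqref{eq:star2}. Also $x(M-L)=B(y+2\sigma)>0$. Since $y(x-y)\ge2(x-2)\ge x$, equation \eqref{eq:ML} gives $M-L\le2x+2m$. So $\sqrt2\le G<1+m/x$, and $B>2m>4x/5$. Since $\sigma<5x/2$, the right side of \eqref{eq:star2} is less than $x^2$. The left side is greater than $x^2$, a contradiction.

So $x\ge2$ and $\ell=y-x\ge2$, and \eqref{eq:star2} becomes
\begin{equation}\label{eq:star3}
xy\ell=By+2\sigma(B-x),\qquad \sigma=x-\ell+m .
\end{equation}
If $B\le x$, then $-\sigma<\ell$, and \eqref{eq:star3} gives $y\ell<y+2\ell$. This is false, since $y\geq4$. So $b=B-x$ satisfies $0<b<y$. From $2|m|<B<2x+\ell$ we get $-3\ell<2\sigma<4x-\ell$. Now \eqref{eq:star3} gives $x\ell<2x+\ell$ if $\sigma\le0$, and $x\ell<6x$ if $\sigma>0$. In both cases $\ell\le4$, and so $0<M-L<8x+12$ by \eqref{eq:ML}. In type III we have $x\ge4$, so $G<11/2$, a contradiction.

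Thus the type is IV and $\ell=2$. Put $t=3x+2m-2$. Then
\begin{equation}\label{eq:last}
bt=x(x+2),\qquad L=x^2+x+b,\qquad G^2+2G\sqrt L=M-L=t+x+2=4x+2m .
\end{equation}
Since $m<x$, we have $G<3$, so $G^2$ is $2$ or $6$.

Suppose $G^2=2$. Then $L$ is twice an odd square. Since $a=c+m-2=x+m-b$ is non-negative, $t\ge x+2b-2$. By \eqref{eq:last}, this forces $b\le x/2+1$, and so $t\ge2x$. Hence $2\sqrt{2L}\ge3x$, and $9x^2\le8L\le8x^2+12x+8$. So $x\le12$. For even $x\le12$, the interval $x^2+x<L\le x^2+3x/2+1$ contains twice an odd square only when $(x,L)=(12,162)$. Then $b=6$ and $t=28$, and the last equation in \eqref{eq:last} reads $38=42$.

Suppose $G^2=6$. Then $2x+m=3+\sqrt{6L}$ and $L>(x+\frac12)^2$, so $m>4x/9+4$. Hence $t>3(x+2)$, $b<x/3$ and $B<4x/3<3m$. As $B=r|s|>m|s|$, we get $s=-2$ and $B=2m+4$. The equations \eqref{eq:last} now give
\[
m^2+mx+m=x^2-3x+2,\qquad m^2+4mx-18m=2x^2+12x+15 .
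\]
Subtracting, $m(3x-19)=x^2+15x+13$. So $3x-19$ is a positive divisor of
\[
9(x^2+15x+13)-(3x-19)(3x+64)=1333=31\cdot43 .
\]
Every such divisor is congruent to $1$ modulo $3$, and $3x-19$ is not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:int}]
Conditions (a)--(c) are sufficient by Lemma \ref{lem:constr}. For integer weights, every rational root of $P_\pm$ is an integer, so necessity follows from Lemmas \ref{lem:introots} and \ref{lem:irrational}. Types I and II imply $k\equiv\theta\equiv\tau\pmod4$. Conversely, if this congruence holds, then every pair with $k+\epsilon$ odd has type I.

Suppose that $(\pm1,0)$ gives pst. Then $\nu(\sigma)=0$, so by Theorem \ref{thm:local} the pair has type IV and the $\lambda_i$ are irrational. Lemma \ref{lem:irrational} then gives $\beta=-5$, a contradiction.
\end{proof}

\section{Rational weights}\label{sec:rat}

In the next two lemmas the roots $\mu_j$ are not ordered by size. Regard $\sigma$ as an indeterminate, and let $\Gamma$ be the smooth projective curve over $\Q$ whose function field is the splitting field $\Q(\mu_1,\mu_2,\mu_3)$ of $P_+$ over $\Q(\sigma)$. At $\sigma=0$ the roots are rational and distinct, so $\Gamma$ has a rational point $Q_0$ there. We label the roots so that $(\mu_1,\mu_2,\mu_3)=(D,-s,-r)$ at $Q_0$. The function field is generated by $\mu_1$ and $\mu_2$, which satisfy
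\[
\frac{p(\mu_1)q(\mu_2)-q(\mu_1)p(\mu_2)}{\mu_1-\mu_2}=0 .
\]
This equation has degree $2$ in each variable, so $\Gamma$ has genus at most $1$.

We will map $\Gamma$ to a curve of triples with fixed sum and product. Let $t_1,t_2,t_3$ be positive rationals, not all equal. The triples with the same sum and product as $(t_1,t_2,t_3)$ form a smooth plane cubic. We take as its origin the point at infinity fixed by exchanging the first two coordinates, so that this exchange is negation. The following consequence of Mazur's torsion theorem goes back to Kelly \cite{Kelly}; a proof is given in \cite[Section 2]{Sadek}.

\begin{lemma}[\cite{Kelly,Sadek}]\label{lem:kelly}
If $t_1>t_2>t_3>0$ are rational and $t_1(t_2-t_3)^3\ne t_3(t_1-t_2)^3$, then every permutation of $(t_1,t_2,t_3)$ has infinite order on this cubic.
\end{lemma}

If instead $t_1(t_2-t_3)^3=t_3(t_1-t_2)^3$, write $(t_2-t_3)/(t_1-t_2)=i/j$ in lowest terms. Then $0<i<j$ and, for some rational $\kappa>0$,
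\begin{equation}\label{eq:twelve}
(t_1,t_2,t_3)=\kappa\bigl(j^3(i+j),\;ij(i^2+j^2),\;i^3(i+j)\bigr).
\end{equation}

\begin{lemma}\label{lem:rank}
If the pair has type I, II or III, then $P_+$ has Galois group $S_3$ over $\Q(\sigma)$, and $\Gamma$ is an elliptic curve of positive rank over $\Q$.
\end{lemma}

\begin{proof}
In these types $\theta\ge1$ and $\tau\le-2$ are integers, $c,d_2,d_3$ are even, and $4\mid d_1$. By \eqref{eq:srg},
\begin{equation}\label{eq:d}
d_3=c+\theta(|\tau|-1),\qquad d_3-d_1=(c-2)+(\theta-1)(|\tau|-2)\ge0 .
\end{equation}
Hence $d_3>k/2$ and $n>d_2\ge2d_1\ge8$.

\medskip\noindent\emph{Step 1: a map to a cubic.}
With $w_j$ as in Lemma \ref{lem:pst}, define functions on $\Gamma$ by
\[
A_1=w_1(\mu_2-\mu_3)^2,\qquad A_2=w_2(\mu_1-\mu_3)^2,\qquad A_3=w_3(\mu_1-\mu_2)^2 .
\]
Write $q=z^2-q_1z+q_2$. The squared difference in $A_j$ equals $E_1^2-4E_2+2E_1\mu_j-3\mu_j^2$. Expanding $q/P_+$ at infinity gives $\sum w_j\mu_j=E_1-q_1$ and $\sum w_j\mu_j^2=q_2+E_1(E_1-q_1)-E_2$. So
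\[
A_1+A_2+A_3=q_1E_1-E_2-3q_2,\qquad A_1A_2A_3=-\prod_jq(\mu_j)=-\operatorname{Res}(p,q).
\]
Both are integers independent of $\sigma$. From now on, $A_j$ denotes the value at $Q_0$. These values are positive, and
\begin{equation}\label{eq:A}
A_1=\frac{2d_1^2}n,\qquad
A_2=\frac{d_2^2}{d_1}\Bigl(\epsilon-\tau-\frac{2d_2}n\Bigr),\qquad
A_3=\frac{d_3^2}{d_1}\Bigl(\theta-\epsilon+\frac{2d_3}n\Bigr).
\end{equation}

We claim that $A_1<A_2$ and $A_1<A_3$. The first inequality follows from
\[
\frac{|\tau|n}{d_2}\ge\frac{2d_3}c\ge2+\frac{d_1}c>2+2\Bigl(\frac{d_1}{d_2}\Bigr)^3,
\]
where we used $\theta(|\tau|-1)\ge d_1-2\ge d_1/2$. By \eqref{eq:d}, $A_3\ge A_1$, with equality only if $\theta=\epsilon=1$ and $c=2$. In that case $a=3+\tau\ge0$ and $4\mid d_1$ give $(k,\theta,\tau)=(5,1,-3)$, and an adjacent pair does not have type I or III. This proves the claim.

So the three functions define a map $\Psi$ from $\Gamma$ to a smooth cubic. Since $p$ and $q$ are coprime, $P_+$ is irreducible over $\Q(\sigma)$, and its Galois group contains a $3$-cycle. This cycle moves $\Psi(Q_0)$, so $\Psi$ is not constant. Hence $\Gamma$ has genus $1$. In particular its function field is not $\Q(\mu_1)$, so the Galois group is $S_3$. Take $Q_0$ as the origin of $\Gamma$. The homomorphism $Q\mapsto\Psi(Q)-\Psi(Q_0)$ sends the rational point $(-s,D,-r)$ to $-2\Psi(Q_0)$. It therefore suffices to show that $\Psi(Q_0)$ has infinite order. By Lemma \ref{lem:kelly}, we need only exclude \eqref{eq:twelve} and the equality $A_2=A_3$.

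\medskip\noindent\emph{Step 2: valuations.}
Let $d=\gcd(d_2,d_3)$, $x_j=d_j/d$ and $R=d^2/n$. The $x_j$ are pairwise coprime, $x_2=x_1+x_3$, and $c=Rx_2x_3$. By \eqref{eq:A}, $A_j=x_j^2W_j$, where
\[
W_1=2R,\qquad x_1W_2=(\epsilon-\tau)d-2Rx_2,\qquad x_1W_3=(\theta-\epsilon)d+2Rx_3,
\]
and $W_1+W_2+W_3=d^2$.

Suppose $\nu(R)\le0$. Since $c$ is even, one of $x_2,x_3$ is even. So $x_1$ is odd and $4\mid d$. For $j\in\{2,3\}$ we then have $\nu(A_j)=\nu(A_1)$ if $x_j$ is odd, and $\nu(A_j)>\nu(A_1)$ if $x_j$ is even.

Suppose $\nu(R)\ge1$, so that $\nu(A_1)\ge2$. If $x_1$ is odd, then $4\mid d$ and all $\nu(A_j)\ge2$. If $x_1$ is even, then $x_2,x_3$ are odd and $\nu(W_2+W_3)\ge2$. So either all $\nu(A_j)\ge2$, or $\nu(A_2)=\nu(A_3)<\nu(A_1)$.

In summary, either the least of the $\nu(A_j)$ occurs exactly twice, or all $\nu(A_j)\ge2$. Also, $A_2=A_3$ is possible only if $\nu(R)\ge1$.

\medskip\noindent\emph{Step 3: the form \eqref{eq:twelve} is impossible.}
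Among the three integers multiplying $\kappa$ in \eqref{eq:twelve}, the least valuation is at most $1$, and it occurs once or three times. So Step 2 gives $\nu(\kappa)\ge1$. The sum of these integers is $(i^2+j^2)(i+j)^2-2i^2j^2$, which has no odd prime factor in common with their product. Since the sum and product of the $A_j$ are integers, $\kappa$ is an even integer. Therefore $A_1\ge2(1+j)\ge6$, and
\[
\max(A_2,A_3)\le j^3A_1<A_1^4/8=2\Phi^4,\qquad\text{where }\Phi=\frac{A_1}2=\frac{k(n-k-1)}{fg}.
\]
From $\Phi\ge3$ we get $fg\le(n-1)^2/12$, so $\max(f,g)>\frac9{10}(n-1)$. The absolute bound gives $\min(f,g)^2\ge n$. Since $k(n-k-1)^2\le\frac4{27}(n-1)^3$, it follows that $\Phi^2<k/5$. Thus $A_2+A_3<4k^2/25$. On the other hand,
\[
A_2+A_3\ge(w_2+w_3)d_3^2=(1-2/n)d_3^2>3k^2/16,
\]
a contradiction.

\medskip\noindent\emph{Step 4: $A_2\ne A_3$.}
Suppose $A_2=A_3$. Then $A_1+2A_2$ and $A_1A_2^2$ are integers, so no odd prime divides the denominator of $A_1=2Rx_1^2$. Since $Rx_2x_3=c$ and $\nu(R)\ge1$, we see that $R$ is an even integer. Thus $c\ge4$, and \eqref{eq:d} gives $x_3>x_1$ and
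\begin{equation}\label{eq:prod}
0<\theta(|\tau|-1)=x_3(d-Rx_2)\le x_3(d-2x_1-2x_3)\le(d-2x_1)^2/8 .
\end{equation}
The equality $A_2=A_3$ can be written as $\epsilon-\tau=\chi d_1+\eta$, where
\[
\chi=\frac{x_3^2}{x_2^2+x_3^2}<\frac12,\qquad \eta=\frac{2R(x_2^3+x_3^3)}{d(x_2^2+x_3^2)} .
\]
Since $d>Rx_2$, we have $0<\eta<2$. Let $\ell=\min(\theta,|\tau|-1)$. Then $\ell>\chi d_1-2$ and $1\le\ell\le(d_1-1)/2$, and $\theta(|\tau|-1)=\ell(d_1-1-\ell)$.

If $x_1=1$, then $\chi\ge4/13$, and \eqref{eq:prod} gives $\ell<(d_1-2)/6$. So $8<d_1<130/11$, contrary to $4\mid d_1$. If $x_1\ge2$, then $\chi>1/5$, and \eqref{eq:prod} gives $\ell(d_1-1-\ell)<d_1^2/32$, so $\ell<d_1/10$. Hence $d_1<20$. But $x_2\ge5$, so $d>10$ and $d_1>20$, a contradiction.
\end{proof}

Since the Galois group is $S_3$, the rational points of $\Gamma$ with $\sigma\neq\infty$ are the orderings of the roots of those cubics $p-\sigma q$, with $\sigma\in\Q$, that split over $\Q$. Below we consider only these points.

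\begin{theorem}\label{thm:criterion}
Suppose $X\ne T(9)$. The following are equivalent.
\begin{enumerate}[(i)]
\item Some rational weights give pst.
\item The rational weights that give pst are dense in $\R^2$.
\item One of the following holds:
\begin{itemize}
\item the pair has type I;
\item the pair has type II, and $\Gamma$ has a rational point with $\nu(\mu_j)\ge2$ for all $j$;
\item the pair has type III, the integer $h=\nu(Bc)/3$ is at least $\nu(c)+2$, and $\Gamma$ has a rational point with $\nu(\mu_j)=h$ for all $j$.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies (i). Assume (i), and suppose that the type is not I. By Lemma \ref{lem:irrational} the five roots are rational, so Theorem \ref{thm:local} gives (iii). For type III, note that $\nu(\lambda_i)\ge h+1$, so that $3h-\nu(c)=\nu(B)\ge2h+2$.

Assume (iii). By \eqref{eq:lambda}, any non-zero rational $\lambda$ is a root of $P_-$ for $\rho=m+\lambda-B/\lambda$, and the other root is then $-B/\lambda$. In type I, take the weights of Lemma \ref{lem:constr}(a). In types II and III, take $\sigma$ from the given point, and take $\lambda=r$ and $\lambda=2^{h+1}$ respectively. In each case we have a point $Q\in\Gamma(\Q)$ and a rational $\lambda$ for which the six differences $\mu_j-\lambda_i$ have the same finite valuation. This remains true for all rational $Q'$ and $\lambda'$ that are $2$-adically close enough to $Q$ and $\lambda$, so each such choice gives pst.

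The admissible $\lambda'$ are dense in $\R$, and $t\mapsto m+t-B/t$ maps $(0,\infty)$ onto $\R$. So the admissible values of $\rho$ are dense in $\R$.

By Lemma \ref{lem:rank} there is a point $P\in\Gamma(\Q)$ of infinite order. The compact group $\Gamma(\Q_2)$ has arbitrarily small open subgroups \cite[Chapter VII]{Silverman}, and these have finite index. After replacing $P$ by a suitable even multiple, all points of $Q+\Z P$ are therefore admissible, and $P$ lies in the identity component of $\Gamma(\R)$. That component is a circle group, so $Q+\Z P$ is dense in the component containing $Q$. For every real $\sigma$ the roots of $P_+$ are real and simple, so $\sigma$ takes every real value on this component. Hence the admissible values of $\sigma$ are dense in $\R$. They can be chosen independently of $\rho$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:rat}]
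No pair in $T(9)$ has type I. By Theorem \ref{thm:criterion}, it remains to show that if no rational weights give pst, then the real weights that do lie on a curve. We may assume that the pair has type II, III or IV, so that $D>2\epsilon$.

Let $V$ be the set of $(\sigma,\rho)\in\CC^2$ such that $P_+$ has distinct roots, and some invertible affine map $\varphi(z)=\alpha z+\alpha'$, other than the identity, carries the roots of $P_+$ and $P_-$ to the roots of the corresponding polynomials for some $(\sigma',\rho')\in\CC^2$. By Chevalley's theorem, $V$ is constructible. If real weights give pst, then one of the five roots is irrational, and some automorphism of $\CC$ moves it. This automorphism preserves the rational ratios of the differences of the roots, so it acts on them as such a map $\varphi$. Thus $(\sigma,\rho)\in V$.

The ratio $(E_1^2-3E_2)^3/\operatorname{disc}(P_+)$ is unchanged by affine maps of the roots. It is a non-constant function of $\sigma$, since its numerator has degree $6$ and its denominator has degree at most $4$. So each $\sigma$ allows only finitely many $\sigma'$, and hence finitely many $\varphi$. The condition $\varphi(\lambda_1)\varphi(\lambda_2)=-B$ reads
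\[
\alpha\alpha'(\rho-m)=(\alpha^2-1)B-\alpha'^2 .
\]
This allows at most one $\rho$, unless $\varphi(z)=-z$. In that case $E_2$ is unchanged, so $\sigma'=\sigma$ by \eqref{eq:E}, and then $E_1=0$, which determines $\sigma$. Thus all but at most one of the fibres of $V$ over the $\sigma$-line are finite, and $V$ has dimension at most $1$.
\end{proof}

\section{Examples}\label{sec:ex}

We first show that case (b) of Theorem \ref{main:int} occurs infinitely often.

\begin{corollary}\label{cor:polar}
Let $d\ge2$ be even, let $X$ be the collinearity graph of the quadric $Q^+(2d-1,3)$ or $Q^-(2d+1,3)$, and let $u\not\sim v$. Then $\beta=\gamma=(k-\theta-\tau)/2$ gives pst at time $\pi/2$. The rational weights that give pst are dense in $\R^2$, but none of them satisfies $\beta=-\gamma$.
\end{corollary}

\begin{proof}
By \cite[Chapter 2]{BVM}, we have $k=3c$ and $\theta=3^{d-1}-1$, while $\tau$ is $-3^{d-2}-1$ or $-3^d-1$, respectively. Modulo $8$, this gives $\theta\equiv2$ and $\tau\equiv-2$, so $c=-\theta\tau/2\equiv2$, $a\equiv2$ and $k\equiv6$. Hence the pair has type II, and Lemma \ref{lem:constr} and Theorem \ref{thm:criterion} apply. If $\beta=-\gamma$, then $D$ is a root of $P_+$, which Theorem \ref{thm:local}(a) excludes.
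\end{proof}

The smallest members of this family have parameters $(16,6,2,2)$ and $(112,30,2,10)$. The first is the $4\times4$ rook's graph, where the weights are $\beta=\gamma=3$. These weights also work in the Shrikhande graph, which has the same parameters.

The condition on $\Gamma$ in Theorem \ref{thm:criterion} cannot be omitted. Non-adjacent vertices of the $12\times12$ rook's graph, with parameters $(144,22,10,2)$, have type II. Suppose that some rational weights give pst. Then the numbers $t_j=\mu_j-20$ are rational with $\nu(t_j)\ge2$, and by \eqref{eq:E} their elementary symmetric functions satisfy
\[
S_2=-576-26S_1,\qquad S_3=3456+124S_1 .
\]
Three $2$-adic integers whose first two symmetric functions are even must all be even. We use this three times. From $\nu(S_3)\ge6$ we get $\nu(S_1)\ge4$ and $\nu(S_2)\ge5$, so $\nu(t_j)\ge3$. From $\nu(S_3)\ge9$ we get $S_1=32t$ with $t\equiv3\pmod4$, so $\nu(S_2)\ge8$ and $\nu(t_j)\ge4$. From $\nu(S_3)\ge12$ we get $t\equiv27\pmod{32}$, so $\nu(S_2)=9$ and $\nu(t_j)\ge5$. The last two statements contradict each other.

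Finally, Theorem \ref{main:real} excludes all real weights, for all pairs of vertices, in many familiar families. These include the Paley graphs, the Moore graphs of diameter two ($c=1$), and the primitive block graphs of Steiner triple systems ($c=9$).

\section{Conclusion and open problems}\label{sec:open}

For integer weights, Theorem \ref{main:int} decides whether some perturbation gives pst for every pair of vertices in every primitive strongly regular graph. For real weights, the same question is decided for all pairs outside types II, III and IV. Three problems remain within those types.

First, we do not know whether any pair of type III admits pst. Integer weights are excluded. Since type III allows $k\equiv1$ and $\theta\equiv\tau\equiv3\pmod4$, an example could give a graph other than $T(9)$ that has pst with rational weights and fails the congruence $k\equiv\theta\equiv\tau\pmod4$.

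Second, one would like to know which pairs of type II with $k\ne3c$ satisfy the criterion of Theorem \ref{thm:criterion}. The $12\times12$ rook's graph fails it already over $\Q_2$. We do not know whether a suitable $2$-adic point of $\Gamma$ guarantees a rational one, and we do not expect it to.

Third, is there a pair for which some real weights give pst, but no rational weights do? By Theorem \ref{main:rat}, such weights would be confined to a curve.

\end{document}
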